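\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Half lives, half dies for spun-normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary ideal triangulation of an orientable 3--manifold, every maximal cone of embedded spun-normal surfaces is shown to span a Lagrangian subspace under the boundary curve map. This replaces Tillmann's bounds for the dimension of such a cone by an equality. Moreover, the boundary classes of embedded surfaces fill out the quotient by any Lagrangian subspace. Both statements fail without orientability, and a sharp substitute is given. The image of the integer solutions of the matching equations is determined in all cases.
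\end{abstract}

\maketitle

\section*{Introduction}

Thurston's spun-normal surfaces are described by the admissible solutions of a linear system, the $Q$--matching equations. Kang and Rubinstein \cite{KR} and Tillmann \cite{Ti} computed the dimension of the solution space and showed that a natural boundary curve map takes it onto the first homology of the boundary. Their surjectivity theorem uses solutions which are not admissible. About the admissible ones, which give the embedded surfaces, \cite{Ti} provides upper and lower bounds on dimensions. This paper determines these dimensions in the orientable case and proves a surjectivity theorem for embedded surfaces.

Let $P$ be a closed 3--dimensional pseudo-manifold with a triangulation $\tri$ having $t$ tetrahedra, in the sense of \cite{Ti}. Truncating the vertices gives a compact 3--manifold $\Mb,$ whose boundary $B$ is the union of the vertex links. Let $v_n$ be the number of non-orientable links, and put $H=H^1(B;\RR).$ Denote by $Q(\tri)\subset \RR^{3t}$ the solution space of the $Q$--matching equations, by $F(\tri)$ the cone of admissible solutions, and by $PF(\tri)$ its intersection with the unit simplex. The last set is a finite union of convex polytopes. The boundary curve map will be written in its cohomological form $\partial\colon Q(\tri)\to H.$

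According to \cite[Theorem 0.1]{Ti}, the space $Q(\tri)$ has dimension $2t+\chi(P)-v_n,$ the map $\partial$ is onto, and the integer solutions have image of finite index. Section~\ref{sec:matching} identifies this image.

\begin{thm}\label{thm:lattice}
Let $P$ be a closed pseudo-manifold. A class in $H^1(B;\ZZ)$ is the image under $\partial$ of an integer solution if and only if its reduction modulo two extends to a class in $H^1(\Mb;\ZZ_2).$ If $v_n=0,$ then these classes form a subgroup of index $2^{\chi(P)}.$
\end{thm}

For orientable $P$ this is due to Neumann \cite{Ne}; its formulation for normal surfaces in manifolds with torus boundary is due to Garoufalidis, Hodgson, Hoffman and Rubinstein \cite{GHHR}. The direct proof given here needs no orientation.

Section~\ref{sec:admissible} contains the main result. If $P$ is oriented, then $H$ is a symplectic vector space of dimension $2\chi(P).$ For a maximal polytope $R$ in $PF(\tri),$ the bounds of \cite[Theorem 0.2]{Ti} read
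\begin{equation}\label{eq:old}
\chi(P)-1\ \le\ \dim R\ \le\ \chi(P)+\dim (R\cap\ker\partial).
\end{equation}
Write $\spn{R}$ for the linear span of $R.$ The argument for the upper bound shows that $\partial\spn{R}$ is isotropic, and hence that $\dim R\le \chi(P)-1+\dim(\spn{R}\cap\ker\partial).$ It is in this form that the bound has to be read; see Subsection~\ref{sub:orientable example}. It turns out that equality always holds.

\begin{thm}\label{thm:main}
Let $P$ be a closed, orientable pseudo-manifold with any triangulation $\tri.$
\begin{enumerate}
\item For every maximal polytope $R$ in $PF(\tri),$ the subspace $\partial\spn{R}$ of $H$ is Lagrangian. In particular,
\[ \dim R=\chi(P)-1+\dim\big(\spn{R}\cap\ker\partial\big). \]
\item For every Lagrangian subspace $L$ of $H,$ the map $F(\tri)\to H/L$ induced by $\partial$ is onto.
\end{enumerate}
\end{thm}

By the first part, $\partial F(\tri)$ is a union of cones of dimension $\chi(P),$ so no quotient of $H$ of larger dimension can be covered. The theorem produces surfaces, all of which are embedded:

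\begin{cor}\label{cor:surfaces}
Let $P$ be orientable and $\chi(P)>0.$
\begin{enumerate}
\item The sums of boundary classes of spun-normal surfaces form a subgroup of finite index in $H^1(B;\ZZ).$
\item Every closed normal surface is compatible with a spun-normal surface having non-zero boundary class.
\item Suppose $B$ consists of $k$ tori, with an oriented slope $\gamma_i$ and an integer $n_i$ chosen for each. Then there are a spun-normal surface $S$ and an integer $m\ge1$ with $(\partial S)(\gamma_i)=mn_i$ for all $i.$ If $k=1,$ then spun-normal surfaces realise at least two boundary slopes.
\end{enumerate}
\end{cor}

Earlier existence results for spun-normal surfaces with boundary either use ideal points of the deformation variety \cite{Yo,Ti2,DuG} or normalise a given essential surface \cite{Wa,KR2}. They give essential surfaces, but need hypotheses on the manifold or on the triangulation. Maximal polytopes for closed manifolds were studied by Burton \cite{Bu}, who bounds their number.

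Without orientability, there is no analogue of Theorem~\ref{thm:main}(1). Subsection~\ref{sub:non-orientable example} gives a triangulation with one torus cusp whose three maximal polytopes have images spanning subspaces of dimensions $0,$ $1$ and $2.$ One may still ask whether the whole set $\partial F(\tri)$ has dimension at least $\chi(P)-v_n,$ the number occurring in the lower bound of \cite{Ti} for non-orientable $P.$ Section~\ref{sec:general} shows that this is false and finds the correction term. Let $2\rho(P)$ be the rank of the alternating form
\[ \theta(a,b)=(a^2b+ab^2)[P] \]
on $H^1(P;\ZZ_2).$ This form vanishes if $P$ is orientable.

\begin{thm}\label{thm:general}
Let $P$ be a closed pseudo-manifold with triangulation $\tri,$ and put $d=\chi(P)-v_n.$
\begin{enumerate}
\item The reduced homology of $PF(\tri)$ vanishes in all degrees $i\le d-2.$ In particular, $PF(\tri)$ is connected if $d\ge2.$
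\item Every subspace of $H$ of codimension less than $d-\rho(P)$ contains a non-zero element of $\partial F(\tri).$ In particular,
\[ \dim\partial F(\tri)\ \ge\ \chi(P)-v_n-\rho(P). \]
\item For each $k\ge1,$ there is a connected, triangulated $P$ with $\rho(P)=k$ for which this inequality is an equality.
\end{enumerate}
\end{thm}

Nothing is claimed about the incompressibility of the surfaces obtained here, and pseudo-manifolds with boundary are not considered. The examples in part (3) have large Euler characteristic. It is left open whether a non-orientable manifold with a single torus cusp can have an ideal triangulation with $\partial F(\tri)=\{0\}.$

\section{Matching equations}\label{sec:matching}

This section recalls the required material from \cite{Ti}, proves Theorem~\ref{thm:lattice} and describes the kernel of $\partial.$ Orientability is not assumed.

\subsection{Conventions}

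Number the vertices of each tetrahedron $0,1,2,3,$ and let $(i,j,k,l)$ stand for a permutation of these numbers. The quadrilateral type disjoint from the edges $ij$ and $kl$ is denoted by $q_{ij}=q_{kl},$ and its coordinate by $x_{ij}.$ The abbreviations $q_j=q_{0j}$ and $x_j=x_{0j}$ are also used.

A \emph{local orientation} of an edge of $\tri$ is a direction of the edge together with a sense of rotation about it, up to reversing both. Going once around the edge gives a cyclic sequence of tetrahedra, each with a tuple $(i,j,k,l)$: here $ij$ is the directed edge, and the tetrahedron is entered through $ijk$ and left through $ijl.$ The $Q$--matching equation of the edge is
\begin{equation}\label{eq:matching}
\sum (x_{ik}-x_{il})=0.
\end{equation}
A vector is \emph{admissible} if it is non-negative and has at most one non-zero coordinate in each tetrahedron. Admissible integer solutions correspond bijectively to normal isotopy classes of spun-normal surfaces without vertex linking components \cite[Theorem 2.4]{Ti}. Two surfaces are called \emph{compatible} if the sum of their coordinates is admissible.

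The surface $B$ has a triangle for each corner of a tetrahedron. The triangle at the corner $i$ has vertices $(i,j),$ $(i,k),$ $(i,l),$ where $(i,j)$ is the end of the edge $ij$ at $i.$ Its side in the face $ijk$ is given the \emph{modulus} $x_{il}.$ For a closed path in $B$ transverse to the 1--skeleton, add up, over all sides crossed, the modulus in the triangle entered minus the modulus in the triangle left. For $x\in Q(\tri),$ this defines the class $\partial x\in H.$ It is called $\nu$ in \cite[\S3.1]{Ti}, where it is shown to record, up to sign, the intersection numbers with the boundary curves of a spun-normal surface. It has the same kernel as the homological boundary map of \cite{Ti}, and is Poincar\'e dual to it if $P$ is orientable.

\subsection{Flags}

A \emph{flag} $ijk$ is a face of $\tri$ with an ordering of its three corners. It determines the directed edge of $B$ from $(i,j)$ to $(i,k).$ Given a real function $w$ on the edges of $\tri$ and a real 1--cochain $c$ on $B,$ consider the following equations for a function $n$ on flags:
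\begin{equation}\label{eq:flags}
n(ijk)+n(jik)=w_{ij},\qquad n(ikj)-n(ijk)=c(ijk).
\end{equation}
On each face these are six equations in six unknowns, with the unique solution
\begin{equation}\label{eq:solution}
2n(ijk)=w_{ij}+w_{ik}-w_{jk}+c(ikj)+c(jik)+c(kij).
\end{equation}
Say that $x\in\RR^{3t}$ is \emph{associated} with $(w,c)$ if, in each tetrahedron,
\begin{equation}\label{eq:associated}
n(ijk)-n(ijl)=x_{il}-x_{ik}.
\end{equation}
These differences are the shifts used in \cite{DuG}.

\begin{lem}[Solutions from flags]\label{lem:flags}
\leavevmode
\begin{enumerate}
\item If $c$ is a cocycle, then for every $w$ there is a vector $x$ associated with $(w,c).$ Any such $x$ lies in $Q(\tri)$ and satisfies $\partial x=[c].$ If $n$ is integral, then $x$ can be chosen integral.
\item If $x\in Q(\tri)$ and $c$ represents $\partial x,$ then $x$ is associated with $(w,c)$ for some $w.$ If $x$ and $c$ are integral, then $w$ can be chosen such that $n$ is integral.
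\end{enumerate}
\end{lem}

\begin{proof}
Put $s(ijkl)=n(ijk)-n(ijl).$ The second equation in \eqref{eq:flags} gives
\begin{equation}\label{eq:cocycle}
s(ijkl)+s(iklj)+s(iljk)=-\big(c(ijk)+c(ikl)+c(ilj)\big).
\end{equation}

(1) The first equation in \eqref{eq:flags} gives $s(jilk)=s(ijkl).$ For even permutations, $s(ijkl)=s_{ij}$ thus depends only on the undirected edge $ij.$ By \eqref{eq:cocycle}, the three numbers at each vertex of a tetrahedron add up to zero. Adding these relations for $i$ and $j$ and subtracting those for $k$ and $l$ gives $s_{ij}=s_{kl}.$ So \eqref{eq:associated} prescribes three cyclic differences of $x_1,x_2,x_3$ whose sum is zero. It can therefore be solved, and over the integers if $n$ is integral. Summing \eqref{eq:associated} around an edge gives \eqref{eq:matching}.

On the triangle of $B$ at the corner $i,$ take the affine function with value $n(ijk)-x_{il}=n(ijl)-x_{ik}$ at the vertex $(i,j).$ Its increments along the sides are given by $c.$ On passing to an adjacent triangle, the function drops by the new modulus minus the old one. The total change along a closed path is zero, so $[c]=\partial x.$

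(2) The flags which start at a given vertex $(i,j)$ of $B$ form a cycle. Since $x$ satisfies \eqref{eq:matching}, one can solve \eqref{eq:associated} for $n$ along each such cycle, and over the integers if $x$ is integral. The sum $n(ijk)+n(jik)$ does not change when $k$ is replaced by $l,$ because $x_{jl}=x_{ik}$ and $x_{jk}=x_{il}.$ Hence \eqref{eq:flags} defines a pair $(w_0,c_0).$ By \eqref{eq:cocycle}, $c_0$ is a cocycle, and by (1) it represents $\partial x.$ So $c-c_0$ is the coboundary of a function $g$ on the vertices of $B,$ which can be chosen integral if $c$ and $c_0$ are. Now replace $n(ijk)$ by $n(ijk)+g(i,j).$
\end{proof}

\subsection{Proof of Theorem \ref{thm:lattice}}

\begin{proof}
Let $c$ be an integral cocycle on $B.$ By Lemma~\ref{lem:flags}, its class comes from an integer solution if and only if there is an integral $w$ for which \eqref{eq:solution} is always even. The truncated tetrahedra form a cell decomposition of $\Mb.$ Its 1--cells are the edges of $\tri$ and of $B,$ and its 2--cells are the triangles of $B$ and one hexagon for each face of $\tri.$ Modulo two, \eqref{eq:solution} is the sum of the cochain $(w,c)$ over a hexagon. So a suitable $w$ exists if and only if $c$ extends modulo two to a cocycle on $\Mb.$ This proves the first statement.

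If $v_n=0,$ then $H^1(B;\ZZ)$ maps onto $H^1(B;\ZZ_2),$ which has dimension $2\chi(P).$ By duality, the image of $H^1(\Mb;\ZZ_2)$ has half this dimension.
\end{proof}

\subsection{The symplectic structure}

For a tetrahedron $\sigma,$ let $V_\sigma$ be the plane spanned by its quadrilateral types subject to $q_1+q_2+q_3=0.$ Put $V=\bigoplus V_\sigma,$ and let $\Lambda\subset V$ be the lattice generated by all quadrilateral types. Define a symplectic form $\omega,$ unimodular on $\Lambda,$ by making the summands orthogonal and setting
\[ \omega(q_1,q_2)=\omega(q_2,q_3)=\omega(q_3,q_1)=1. \]
Let $W$ be the image of $Q(\tri)$ in $V.$ By Lemma~\ref{lem:flags}, $\partial$ descends to a surjection $W\to H;$ denote its kernel by $E.$ The dimension formula of \cite{Ti} says that
\begin{equation}\label{eq:dimW}
\dim W=t+d,\qquad\text{where } d=\chi(P)-v_n.
\end{equation}

Choose local orientations of all edges, and let $\epsilon_{ij}$ be the sign of the resulting permutation $(i,j,k,l)$ at the edge $ij$ of a tetrahedron. For a function $w$ on the edges of $\tri,$ define
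\[ A(w)=\sum w_{ij}\,q_{ij},\qquad A^-(w)=\sum \epsilon_{ij}w_{ij}\,q_{ij}, \]
where the sums run over the six edges of every tetrahedron.

\begin{lem}[Edge solutions]\label{lem:edges}
One has $E=\im A$ and $W^\perp=\im A^-.$ The lattice $E\cap\Lambda$ consists of the vectors $\frac12A(w),$ where $w$ is integral and has even sum over each face.
\end{lem}

\begin{proof}
For $c=0,$ equations \eqref{eq:solution} and \eqref{eq:associated} say that $x=-\frac12A(w)$ in $V.$ The statements about $E$ now follow from Lemma~\ref{lem:flags}. The term $x_{ik}-x_{il}$ in \eqref{eq:matching} equals $\epsilon_{ij}\,\omega(q_{ij},x),$ so $W=(\im A^-)^\perp.$
\end{proof}

If $P$ is oriented, all choices can be made such that $A^-=A.$ Then $W=E^\perp,$ and $\omega$ induces a symplectic form on $W/E\cong H.$ Up to a non-zero constant factor, this is the intersection form of $B$; see \cite[\S3.4]{Ti} and \cite{NZ,Ne}.

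\section{Admissible solutions}\label{sec:admissible}

A \emph{selection} is a set of quadrilateral types containing at most one from each tetrahedron. It is \emph{full} if it contains one from each. The span $\spn{I}$ of a selection $I$ is isotropic, and it is Lagrangian if $I$ is full. Let $Y\subset V$ be the union of the cones generated by the selections. The admissible vectors in $\RR^{3t}$ map bijectively onto $Y,$ and this identifies $F(\tri)$ with $Y\cap W.$ The polytopes in $PF(\tri)$ are the sets of points whose support lies in a given selection.

\subsection{Transversality and covering}

The next two lemmata use only the structure of $V,$ and so apply equally to a sum of some of the planes $V_\sigma.$ The first is a form of Arnold's lemma on coordinate Lagrangians \cite{Ar}, which was applied to the gluing equations by Dimofte and Garoufalidis \cite{DG}.

\begin{lem}[Transversality]\label{lem:transverse}
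For every isotropic subspace $U$ of $V,$ there is a full selection $J$ with $\spn{J}\cap U=0.$ The same holds for the $\ZZ_2$--vector space $\Lambda/2\Lambda.$
\end{lem}

\begin{proof}
Let $J$ be a maximal selection with $\spn{J}\cap U=0,$ and suppose that it omits the tetrahedron $\sigma.$ By maximality, the types $q_1,q_2$ of $\sigma$ can be written as $q_i=u_i+y_i$ with $u_i\in U$ and $y_i\in\spn{J}.$ Since $\spn{J}$ is isotropic and orthogonal to $V_\sigma,$ it follows that $\omega(u_1,u_2)=\omega(q_1,q_2)=1.$ This is a contradiction.
\end{proof}

The second lemma is an instance of the balancing argument behind stable intersections in tropical geometry \cite{JY}, and is related to B\'ar\'any's colourful Carath\'eodory theorem \cite{Ba}. The set $PF(\tri)$ was identified with a tropical pre-variety in \cite{Ti2}.

\begin{lem}[Covering]\label{lem:covering}
If a linear map $f\colon V\to\RR^m$ takes some selection to a basis, then $f(Y)=\RR^m.$
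\end{lem}

\begin{proof}
Let $Z\subset f(Y)$ be the union of the simplicial cones generated by the images of all selections which are taken to a basis. It is closed and has non-empty interior. Suppose there is a point $z\notin Z.$ The segment from $z$ to a generic interior point of $Z$ misses all faces of these cones of codimension at least two. Let $y$ be the point of $Z$ on this segment which is closest to $z.$ Then $y$ is not an interior point of $Z,$ so it lies in the relative interior of a facet of one of the cones.

Let $J$ be the corresponding selection, and let $q\in J$ be the type opposite this facet. The three types in the tetrahedron of $q$ add up to zero. So one of them, $q',$ is mapped strictly to the other side of the hyperplane spanned by the facet. Replacing $q$ by $q'$ in $J$ gives another cone in $Z,$ and the two cones together contain a neighbourhood of $y.$ This is a contradiction.
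\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Assume that $P$ is oriented. For a selection $I,$ let $V'$ be the sum of the planes $V_\sigma$ which $I$ omits, and put $Y'=Y\cap V'.$ Then $\spn{I}^\perp=\spn{I}\oplus V'.$ Define
\[ Y_I=\spn{I}+Y',\qquad K_I=\partial\big(W\cap\spn{I}\big). \]
The subspace $K_I$ of $H$ is isotropic. If $N\in F(\tri)$ has support $I,$ then $W\cap Y_I$ is the set of directions in which one can move from $N$ within $F(\tri).$ Both parts of the theorem come from one statement about this set.

\begin{pro}[Local surjectivity]\label{pro:local}
If $L\subset H$ is Lagrangian and $L\cap K_I=0,$ then $\partial(W\cap Y_I)+L=H.$
\end{pro}

\begin{proof}
Since $W=E^\perp$ and $E\subset W,$
\[ \big((W\cap\spn{I}^\perp)+E\big)^\perp=(E+\spn{I})\cap W=E+(W\cap\spn{I}). \]
Passing to $W/E=H$ gives $\partial(W\cap\spn{I}^\perp)=K_I^\perp.$ Moreover, $K_I^\perp+L=(K_I\cap L)^\perp=H.$ It therefore suffices to show that each $x\in W\cap\spn{I}^\perp$ differs from a point of $Y_I$ by an element of $U=\partial^{-1}(L)\subset W.$

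The subspace $U$ is Lagrangian in $V.$ Let $\pi\colon\spn{I}^\perp\to V'$ be the projection along $\spn{I},$ and put $U'=\pi(U\cap\spn{I}^\perp).$ This is an isotropic subspace of $V'.$ The orthogonal complement of $U\cap\spn{I}^\perp$ is $U+\spn{I},$ so
\[ \dim U'=\dim(U\cap\spn{I}^\perp)-\dim(U\cap\spn{I})=t-|I|. \]
Thus $U'$ is Lagrangian in $V'.$ By Lemma~\ref{lem:transverse}, some selection maps to a basis of $V'/U',$ and by Lemma~\ref{lem:covering}, $Y'+U'=V'.$ Hence there is $u\in U\cap\spn{I}^\perp$ with $\pi(x-u)\in Y',$ which means that $x-u\in Y_I.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Taking $I=\emptyset$ in the proposition gives the second part.

For the first part, let $N$ be a point in the relative interior of $R,$ and let $I$ be its support. (If $R$ is empty, take $N=0.$) Then $\spn{R}=W\cap\spn{I},$ so $\partial\spn{R}=K_I.$ Given $y\in W\cap Y_I,$ the vector $N+\varepsilon y$ is an admissible solution for small $\varepsilon>0,$ and its support contains $I.$ The polytope determined by this support contains $R,$ and so equals $R.$ Hence $y\in\spn{I}.$ This shows that $\partial(W\cap Y_I)=K_I.$

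Since $K_I$ is isotropic, there is a Lagrangian $L$ with $L\cap K_I=0.$ The proposition gives $K_I+L=H.$ So $K_I$ has dimension at least $\frac12\dim H=\chi(P)$ and is Lagrangian. The formula for $\dim R=\dim\spn{R}-1$ follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surfaces}]
The set $F(\tri)$ is a finite union of cones, each generated by finitely many coordinates of spun-normal surfaces.

(1) The kernel of any non-zero linear functional on $H$ contains a Lagrangian. By Theorem~\ref{thm:main}(2), the functional then takes both signs on $\partial F(\tri).$ So the boundary classes of surfaces span $H$ positively. In particular, for each such class $u,$ some $-mu$ with $m\ge1$ is a sum of such classes, and hence so is $-u.$

(2) The coordinate of the surface lies in the cone over a maximal polytope. By Theorem~\ref{thm:main}(1), this polytope has a rational point outside $\ker\partial.$

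(3) The classes vanishing on all $\gamma_i$ form a Lagrangian. By Theorem~\ref{thm:main}(2), there is $x\in F(\tri)$ with $(\partial x)(\gamma_i)=n_i$ for all $i.$ As the conditions are rational, $x$ can be chosen rational, and a multiple of it is the coordinate of a surface. If $k=1,$ apply this with $n_1=1,$ first to any slope and then to the slope of the resulting surface.
\end{proof}

\section{Arbitrary pseudo-manifolds}\label{sec:general}

This section proves Theorem~\ref{thm:general}. If $P$ is not orientable, then $\omega$ need not vanish on $E,$ but its reduction modulo two is controlled by $\theta.$

\subsection{Connectivity}

Results of the following kind are known for tropical varieties; compare \cite{AB}.

\begin{proof}[Proof of Theorem \ref{thm:general}(1)]
One may assume that $d\ge1.$ By \eqref{eq:dimW}, the unit sphere $\Sigma$ of $W$ has dimension $t+d-1,$ and $PF(\tri)$ is homeomorphic to $\Sigma\cap Y.$ The three quadrilateral rays divide each plane $V_\sigma$ into three disjoint, open, convex sectors. The pre-images in $W$ of these $3t$ sectors are open convex sets which cover $W\setminus Y,$ and no point lies in more than $t$ of them. By the nerve theorem, $\Sigma\setminus Y\simeq W\setminus Y$ has the homotopy type of a complex of dimension at most $t-1.$ Alexander duality now gives
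\[ \widetilde H_i(PF(\tri))\cong\widetilde H^{\,t+d-2-i}(\Sigma\setminus Y)=0\qquad\text{for } i\le d-2.\qedhere \]
\end{proof}

\subsection{Reduction modulo two}

A bar denotes images in $\Lambda/2\Lambda,$ and $\overline{E}$ is the image of $E\cap\Lambda.$ The vectors $N_a$ below come from the canonical surfaces of Jaco, Rubinstein and Tillmann \cite{JRT}, who also use the colouring of tetrahedra by pairs of classes.

\begin{lem}[Defect]\label{lem:defect}
The restriction of $\overline\omega$ to $\overline{E}$ has rank $2\rho(P).$ Consequently, there is a full selection $J$ with $\dim(\spn{J}\cap E)\le\rho(P).$
\end{lem}

\begin{proof}
View a cellular $\ZZ_2$--cocycle $a$ on $P$ as a function on edges with values $0$ and $1,$ and put $N_a=\frac12A(a).$ By Lemma~\ref{lem:edges}, $E\cap\Lambda$ consists of the vectors $N_a+A(u)$ with $u$ integral. Since $A(u)\equiv A^-(u)$ modulo $2\Lambda$ and $A^-(u)$ is orthogonal to $E,$ the class of $A(u)$ is orthogonal to $\overline{E}.$ The statement about the rank will thus follow from
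\begin{equation}\label{eq:theta}
\overline\omega(\overline{N}_a,\overline{N}_b)=\theta(a,b).
\end{equation}

In each tetrahedron, $a$ is the coboundary of a two-colouring of the corners. If this splits the corners into two pairs, then the component of $\overline{N}_a$ is the quadrilateral type separating the pairs. Otherwise the component is zero. The pair $(a,b)$ thus colours the corners by $G=\ZZ_2\oplus\ZZ_2,$ up to translation, and the left hand side of \eqref{eq:theta} counts the tetrahedra in which all four colours occur.

On the $G$--cover of $P$ defined by $(a,b),$ these colourings combine to an equivariant colouring of the vertices. Send each vertex to its colour in $\RR[G]/\RR\sum_{g\in G}g$ and extend linearly. This gives a section of the sum of the three line bundles over $P$ whose first Stiefel--Whitney classes are $a,$ $b$ and $a+b.$ The section vanishes exactly at the barycentres of the tetrahedra with four colours, and does so transversely. Modulo two, their number is therefore the value on $[P]$ of the top Stiefel--Whitney class $ab(a+b).$ This proves \eqref{eq:theta}.

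It follows that $\overline{E}$ has an isotropic subspace of codimension $\rho(P).$ Lemma~\ref{lem:transverse} gives a full selection $J$ whose span over $\ZZ_2$ meets this subspace trivially, and hence meets $\overline{E}$ in dimension at most $\rho(P).$ The lattice $\spn{J}\cap E\cap\Lambda$ is a direct summand of $\Lambda,$ so its rank is preserved by reduction modulo two. This gives the second statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
Write $\rho=\rho(P),$ assume that $d-\rho\ge1,$ and put $m=t-\rho.$ Let $g\colon V\to V/E$ be the quotient map. By Lemma~\ref{lem:defect}, there is a selection $J_0$ of $m$ types whose images under $g$ are linearly independent.

We claim that every subspace $X\subset V/E$ of codimension $m-1$ contains a non-zero point of $g(Y).$ As $g(Y)$ is a closed cone, this is a closed condition on $X.$ So it may be assumed that $X$ is transverse to $g\spn{J_0},$ and hence meets it in a line. Let $X_0$ be a complement of this line in $X.$ The map $V\to(V/E)/X_0$ takes $J_0$ to a basis, so its restriction to $Y$ is onto by Lemma~\ref{lem:covering}. In particular, $g(Y)$ meets $X\setminus X_0,$ which proves the claim.

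Now $H=W/E$ has codimension $t-d$ in $V/E,$ and $g(Y)\cap H=\partial F(\tri).$ A subspace of $H$ of codimension less than $d-\rho$ has codimension at most $m-1$ in $V/E.$ It therefore contains a non-zero point of $\partial F(\tri).$ If the finitely many cones making up $\partial F(\tri)$ all had dimension less than $d-\rho,$ then a generic subspace of codimension $d-\rho-1$ would meet them only at the origin. This gives the inequality.
\end{proof}

\subsection{Splicing}

The examples for the third part are built with the following operation. Take two distinct faces $f$ and $f',$ with corners named $p,x,y$ and $p',x,y$ respectively, such that their sides $xy$ belong to distinct edges $e$ and $e'.$ Unglue these faces to obtain free faces $f_\pm$ and $f'_\pm.$ Take two new tetrahedra $\Delta_\pm,$ each with corners $p,p',x,y,$ and glue them to each other along $pp'x$ and $pp'y.$ Then glue $f_\pm$ and $f'_\pm$ to the faces $pxy$ and $p'xy$ of $\Delta_\pm.$ All gluings preserve names.

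This \emph{splice} creates a \emph{new edge} $pp'$ of degree two. It joins the cycles of tetrahedra around $e$ and $e'$ into one cycle, and otherwise only inserts the new tetrahedra into existing cycles.

Given local orientations of $e$ and $e',$ direct both edges from $x$ to $y.$ Choose the signs such that the rotation about $e$ passes from $f_-$ to $f_+,$ and the rotation about $e'$ from $f'_+$ to $f'_-.$ Then the joined edge has a local orientation which extends both given ones. The splice can also be applied when each of $e$ and $e'$ is identified with itself in reverse. The two reversals then cancel, and the joined edge is not reversed.

\begin{proof}[Proof of Theorem \ref{thm:general}(3)]
\emph{The construction.} Take colours $a$ and $b_r,c_r$ for $r=1,\dots,k.$ Every edge will be labelled by an unordered pair of colours, with repetition allowed. Call a face or tetrahedron \emph{coloured} if its corners can be given colours such that each edge is labelled by the colours of its ends. Start with the disjoint union of the following pieces.
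\begin{itemize}
\item For each $r,$ a tetrahedron $\sigma_r$ with the gluings $012\to103$ and $023\to132.$ Its edges $01$ and $23$ are each reversed, and are labelled $b_rc_r.$ The edges $02\sim13$ and $03\sim12$ are not reversed, and are labelled $ac_r$ and $ab_r$ respectively.
\item For each unordered pair $yz$ of colours from one of the sets $\{a,b_r,c_r\},$ including the case $y=z,$ the double of a tetrahedron $\tau_{yz}.$ Its corners $0,1$ have colour $y,$ and its corners $2,3$ have colour $z.$ Its six edges are locally oriented such that, in $\tau_{yz},$
\[ \epsilon_{01}=\epsilon_{02}=\epsilon_{13}=1,\qquad\epsilon_{23}=\epsilon_{03}=\epsilon_{12}=-1. \]
\end{itemize}
All faces are coloured. In each splice below, the names $x,y$ are assigned so that their colours in $f$ and $f'$ agree, and the new edge is labelled by the colours of $p$ and $p'.$ The tetrahedra $\Delta_\pm$ are then coloured.

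First splice the two reversed edges of each $\sigma_r.$ Choose local orientations for all edges which do not yet have one. Then keep splicing edges with equal labels, respecting local orientations, but never use a new edge or a face containing one. This is possible since each of the other edges always lies in at least two faces which contain no new edge.

The result is a closed pseudo-manifold $P.$ It has one \emph{main edge} for each of the labels $yz$ above, and all its other edges are new edges of degree two. It is connected, since the pieces are linked through common labels. All tetrahedra other than the $\sigma_r$ are coloured.

\emph{An upper bound for $\rho(P).$} The faces of the $\tau_{yy}$ show that a $\ZZ_2$--cocycle vanishes on each main edge $yy.$ The faces of $\sigma_r$ give a relation between its values on $ab_r,$ $ac_r$ and $b_rc_r.$ Its value on a new edge is determined by a face $pp'x.$ So $\dim H^1(P;\ZZ_2)\le2k,$ and $\rho(P)\le k.$

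\emph{The space $E.$} Given a real function $\varphi$ on the colours, let $w$ take the value $\varphi(y)+\varphi(z)$ on each edge labelled $yz.$ Then $A(w)$ vanishes in every coloured tetrahedron. Its component in $\sigma_r$ is
\[ -2\big(\varphi(a)q_1+\varphi(b_r)q_2+\varphi(c_r)q_3\big). \]
It follows that $V_{\sigma_r}\subset E$ for all $r.$

For a new edge, let $q_\pm$ be the quadrilateral type in $\Delta_\pm$ disjoint from it. The maps $A$ and $A^-$ take the indicator function of this edge to $q_++q_-$ and $\pm q_+\pm q_-$ respectively. Now fix a full selection $J,$ and let $s$ be the number of new edges for which $J$ contains both $q_+$ and $q_-.$ Then
\begin{equation}\label{eq:E large}
\dim(E\cap\spn{J})\ge k+s.
\end{equation}

\emph{The space $W.$} Suppose that $A^-(w)\in\spn{J}.$ The component of $A^-(w)$ in $\tau_{yz}$ is
\[ (w_{yy}-w_{zz})\,q_1+2w_{yz}\,q_2-2w_{yz}\,q_3, \]
where the subscripts of $w$ refer to main edges. This is a multiple of a single quadrilateral type, so two of its three coefficients agree. Taking $y=z$ shows that all $w_{yy}$ vanish, and then all $w_{yz}$ vanish. So $w$ is supported on the new edges. These lie in disjoint pairs of tetrahedra, and hence $\dim(W^\perp\cap\spn{J})=s.$ As $\spn{J}$ is Lagrangian and $\dim W^\perp=t-d,$
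\[ \dim(W\cap\spn{J})=2t-\dim(W^\perp+\spn{J})=d+s. \]

Together with \eqref{eq:E large}, this gives $\dim\partial(W\cap\spn{J})\le d-k.$ Since the spaces $W\cap\spn{J}$ cover $F(\tri),$ part (2) of the theorem now yields
\[ d-k\ \le\ d-\rho(P)\ \le\ \dim\partial F(\tri)\ \le\ d-k.\qedhere \]
\end{proof}

\section{Examples}

The first two examples have three tetrahedra $\alpha,\beta,\gamma.$ Their quadrilateral types are written $\alpha_i,\beta_i,\gamma_i,$ and the corresponding coordinates $a_i,b_i,c_i.$

\subsection{An orientable triangulation}\label{sub:orientable example}

Consider the gluings
\begin{align*}
\alpha\,023&\to\beta\,032, & \beta\,013&\to\gamma\,120, & \gamma\,013&\to\alpha\,031,\\
\alpha\,123&\to\beta\,213, & \beta\,012&\to\gamma\,203, & \gamma\,123&\to\alpha\,120.
\end{align*}
All permutations are odd, so $P$ is orientable. There are one vertex and two edges, so $\chi(P)=2.$ One edge consists of $\alpha\,02,$ $\alpha\,03,$ $\beta\,02,$ $\beta\,03,$ $\gamma\,01$ and $\gamma\,23.$ Hence $E$ is spanned by $2\gamma_1-\alpha_1-\beta_1,$ and $W=E^\perp$ contains $\alpha_1,$ $\beta_1$ and $\gamma_1.$

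These three types are the vertices of a maximal polytope $R$ of dimension two. The line $E$ lies in $\spn{R},$ in agreement with Theorem~\ref{thm:main}, but it misses $R.$ Read literally, with $\dim\emptyset=-1,$ the upper bound in \eqref{eq:old} would give $\dim R\le1.$ So the span cannot be omitted from the dimension formula.

\subsection{A non-orientable triangulation with a torus cusp}\label{sub:non-orientable example}

Consider the gluings
\begin{align*}
\alpha\,123&\to\beta\,023, & \alpha\,012&\to\beta\,013, & \alpha\,013&\to\beta\,231,\\
\beta\,012&\to\gamma\,230, & \gamma\,123&\to\alpha\,023, & \gamma\,013&\to\gamma\,012.
\end{align*}
The tetrahedra $\alpha$ and $\beta$ are glued by both odd and even permutations, so $P$ is not orientable. There are one vertex and three edges, so $\chi(P)=1.$ Listing the tuples $(i,j,k,l)$ around the edges gives:
\begin{itemize}
\item $\gamma\,0123$;
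\item $\alpha\,3201,$ $\beta\,3201,$ $\alpha\,1032,$ $\beta\,1032,$ $\gamma\,3201$;
\item $\alpha\,0213,$ $\gamma\,1230,$ $\gamma\,1302,$ $\alpha\,0321,$ $\beta\,2130,$ $\gamma\,0321,$ $\gamma\,0213,$ $\beta\,2013,$ $\alpha\,2130,$ $\beta\,3102,$ $\alpha\,1302,$ $\beta\,0321.$
\end{itemize}
The matching equations \eqref{eq:matching} reduce to
\[ c_2=c_3,\qquad a_1-a_3=b_1-b_3. \]
So $\dim W=4.$ By \eqref{eq:dimW}, $v_n=0,$ and the vertex link is a torus. By Lemma~\ref{lem:edges}, $E$ is spanned by $\alpha_1+\beta_1$ and $\gamma_1.$ There are three maximal polytopes:
\[
\begin{array}{l|c}
\text{generators of the cone over } R & \dim\partial\spn{R}\\ \hline
\alpha_1+\beta_1,\ \ \gamma_1 & 0\\
\alpha_3+\beta_3,\ \ \gamma_1 & 1\\
\alpha_2,\ \ \beta_2,\ \ \gamma_1 & 2
\end{array}
\]
Every dimension between $0$ and $\dim H$ occurs. The surface with coordinate $\alpha_1+\beta_1$ is closed, and is compatible only with closed surfaces. Moreover, $\partial F(\tri)$ consists of a quadrant and a ray, and does not map onto the quotient of $H$ by the line containing this ray. Thus both parts of Theorem~\ref{thm:main} need orientability.

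\subsection{Triangulations with one edge}

For each $t\ge2,$ Frigerio, Martelli and Petronio \cite{FMP} give orientable ideal triangulations with $t$ tetrahedra and a single edge. For these, $\chi(P)=t,$ $E=0$ and $W=V.$ So $PF(\tri)$ is the join of $t$ sets of three points, and its homology in degree $t-1$ is non-trivial. The range of degrees in Theorem~\ref{thm:general}(1) therefore cannot be enlarged.

\end{document}
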